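# A short proof of the family wall crossing formula

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

The Seiberg–Witten invariants of a four-manifold $M$ with $b^+=1$ jump when the parameters in the equations cross a wall. The jump was found in [W] and [KM1] for $b_1=0$. For arbitrary $b_1$ it was computed by Li and Liu [LL1], and then by Okonek and Teleman [OT] with classes from $H_1$ inserted. Cao and Zhou [CZ] recovered the formula by equivariant localization.

Li and Liu [LL2] extended the theory to bundles with fibre $M$ over a closed manifold $B$, where jumps can occur as soon as $\dim B\ge b^+-1$. Their main theorem treats the critical case $\dim B=b^+-1$. It says that between consecutive chambers the pure invariant changes by

$$\pm\sum_{i+2j=b_1/2}\frac{(-1)^i}{i!\,j!}\,ch_1^i\,ch_2^j\,[T],\tag{1.1}$$

whatever the bundle. Here $T$ is the Picard torus of $M$, and $ch_1,ch_2$ are components of the Chern character of the Dirac index over $T$.

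We know of two proofs. The original one describes the link of the reducible solutions by global Kuranishi models and an obstruction bundle. It then reaches (1.1) through a recursion and a differential equation. The second, due to Baraglia and Konno [BK], is a short computation resting on three earlier steps: a finite dimensional approximation of the monopole map, a theorem that this approximation preserves the invariants, and a formula for them in equivariant cohomology. For $b_1>0$ their construction uses a section of the bundle.

The proof given here needs none of these constructions. Its only analytic ingredients are those already used to define the invariants. We fix the norm of the spinor and put a coupling constant $\rho\ge0$ in front of the quadratic term. For a generic path of parameters the solutions then form one compact manifold. Its boundary consists of the two moduli spaces and the face $\rho=0$, on which the equations decouple. The curvature equation gives an Euler class, and the Dirac equation gives a Segre class. The argument takes one proposition and one lemma, and applies to bases of every dimension. In the critical case it requires no section.

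The closest earlier work is [OT], which treats a single manifold with $b^+=1$ by a real blow-up of the reducible locus. The same device underlies [KM2, §27]. Our $\rho$ is the square of the radial coordinate of that blow-up. The decoupled equations and the proof of Lemma 4.2 are also in [OT]. What we add is that, when this device is applied to the whole path at once, the family theorem follows with no local study of the wall.

We also give a short derivation of the formula for the Fulton–MacPherson families. Its statement in [LL2, Theorem 4.16] needs two corrections, and we show by examples that both are necessary.

The notation and the standard facts are collected in §2, and the wall is described in §3. In §4 we prove the general formula, deduce (1.1) and its variants, and treat the Fulton–MacPherson families. Statements in [LL2] are numbered as in the arXiv version. None of them is used in our proofs.

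## §2. Family Seiberg–Witten invariants

We first recall the equations and list the results taken from the literature. We then describe the classes that are evaluated on the moduli space.

### §2.1. The equations

Let $M$ be a closed connected oriented four-manifold with $b^+\ge1$. Let $\mathcal X\to B$ be a smooth bundle with fibre $M$ over a closed connected oriented manifold. Fix a Spin$^c$ structure along the fibres, with spinor bundles $\mathcal S^\pm$ and determinant $L$. Put $\kappa=c_1(L)$, and let $d=(\kappa^2[M]-\sigma(M))/8$ be the complex index of the Dirac operator on a fibre. We assume that the bundles over $B$ with fibres $H^1(\mathcal X_b;\mathbf R)$ and $H^+(\mathcal X_b)$ are oriented.

A *parameter* is a smooth family $(G,\mu)$ of metrics and real self-dual two-forms on the fibres. The unknowns are a point $b\in B$, a connection $A$ on $L_b$ and a section $\psi$ of $\mathcal S_b^+$. The equations are

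$$D_A\psi=0,\qquad F_A^+=q(\psi)+i\mu_b,\tag{2.1}$$

where $q$ is the usual quadratic map. Let $\mathcal C^*/\mathcal G$ be the space of gauge classes of triples $(b,A,\psi)$ with $\psi\not\equiv0$. As usual, the spinor bundles of different metrics are identified, and Sobolev completions are taken in local trivializations of $\mathcal X$. Elliptic regularity makes these choices immaterial.

Besides elementary Fredholm theory and characteristic classes, we use three standard results.

**Compactness** ([KM1], [Mo]). Let the parameter vary smoothly over a compact set. Then every sequence of solutions of (2.1), reducible or not, has a subsequence that converges in $C^\infty$ after gauge transformations.

**Unique continuation** ([A]). A harmonic spinor on $M$ that vanishes on a nonempty open set is zero.

**The family index theorem** ([AS]). For a family $\mathcal X\to Q$ of Spin$^c$ manifolds over a compact base, with determinant class $\kappa$, the index of the Dirac operators has Chern character

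$$I(\mathcal X,\kappa)=\int_{\mathcal X/Q}\hat A(T(\mathcal X/Q))\,e^{\kappa/2}\in H^*(Q;\mathbf Q).\tag{2.2}$$

### §2.2. The invariants

A parameter is *regular* if (2.1) has no reducible solutions and is transverse, with $b$ allowed to vary. The moduli space $\mathcal M\subset\mathcal C^*/\mathcal G$ is then a closed manifold, and

$$\dim\mathcal M=\dim B+2d+b_1-b^+-1.$$

It is oriented by deforming the linearization to $(d^*+d^+)\oplus D_A$, and using the given orientations together with the complex linearity of $D_A$. The invariant attached to $\Theta\in H^*(\mathcal C^*/\mathcal G;\mathbf Z)$ is $\int_{\mathcal M}\Theta$. For two regular parameters with moduli spaces $\mathcal M_0$ and $\mathcal M_1$, the wall crossing number is

$$WCN(\Theta)=\int_{\mathcal M_1}\Theta-\int_{\mathcal M_0}\Theta .$$

Every sign $\pm$ below depends only on the orientation conventions and on $\dim B$, $b_1$ and $b^+$, unless a choice of generator is involved.

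Let $\mathcal T\to B$ be the bundle of tori $T_b=H^1(\mathcal X_b;\mathbf R)/H^1(\mathcal X_b;\mathbf Z)$, and fix a smooth family $A^0$ of connections on $L$. By Hodge theory each gauge class of connections on $L_b$ has the form

$$A=A^0_b+2i(h+\alpha).\tag{2.3}$$

Here $\alpha$ is a unique coexact form, and the harmonic form $h$ represents a unique point of $T_b$. The stabilizer of a connection is the group of constants. Hence $\mathcal C^*/\mathcal G$ is homotopy equivalent to a bundle $\mathbf P\to\mathcal T$, whose fibres are the projective spaces of positive spinors.

A *Poincaré bundle* is a line bundle $\mathcal P$ on $\mathcal X\times_B\mathcal T$, with a smooth family of fibrewise connections, that restricts over each $a\in T_b$ to the flat bundle represented by $a$. One exists if $b_1=0$ or if $\mathcal X$ has a section. Given $\mathcal P$, the spaces $\Gamma(\mathcal S_b^\pm\otimes\mathcal P_a)$ form bundles $\mathcal E^\pm$ over $\mathcal T$, and $\mathbf P=P(\mathcal E^+)$. Put $H=c_1(\mathcal O(1))$. By the Leray–Hirsch theorem every class can be written uniquely as

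$$\Theta=\sum_{k\ge0}\theta_kH^k,\qquad\theta_k\in H^*(\mathcal T;\mathbf Z).\tag{2.4}$$

The Dirac operators $\mathcal E^+\to\mathcal E^-$ have an index $\mathrm{IND}\in K(\mathcal T)$. Its Segre classes are defined by $\sum_j s_j=c(\mathrm{IND})^{-1}$, with $s_j=0$ for $j<0$.

Over a single fibre $M$, with torus $T$, a Poincaré bundle always exists. We take it to be trivial on $\{\mathrm{pt}\}\times T$. Then

$$c_1(\mathcal P)=\Omega=\sum x_iy_i,$$

where the $x_i$ form a basis of $H^1(M;\mathbf Z)$ and the $y_i$ form the dual basis of $H^1(T;\mathbf Z)$. The hyperplane class of [LL2], and the classes defined there by sections of $\mathcal X$, all restrict to $H$ over a fibre. The class attached to $\zeta\in H_1(M)$ restricts to $\hat\zeta=\Omega/\zeta\in H^1(T)$.

## §3. The wall and the obstruction class

In this section we describe the reducible solutions along a path of parameters. They are governed by a section of a vector bundle of rank $b^+$.

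Join two regular parameters by a smooth path, and regard the path as a parameter over $Y=B\times[0,1]$, with points $y=(b,t)$. Let $\mathcal H^+\to Y$ be the bundle of harmonic self-dual forms. Define a section of it by

$$w(y)=\text{the harmonic part of }\ \mu_y+iF^+_{A^0_b}.$$

In the coordinates (2.3), the equation $F_A^+=i\mu_y$ becomes $2d^+\alpha=\mu_y+iF^+_{A^0_b}$. The operator $d^+$ maps the coexact forms isomorphically onto the orthogonal complement of $\mathcal H^+_y$. So there are reducible solutions over $y$ exactly when $w(y)=0$, and they then form a copy of $T_b$. In particular $w$ has no zeros on $\partial Y$.

**Definition 3.1.** The obstruction class

$$Obs\in H^{b^+}(Y,\partial Y;\mathbf Z)\cong H^{b^+-1}(B;\mathbf Z)$$

is the Euler class of $\mathcal H^+$ relative to $w|_{\partial Y}$.

This is the primary obstruction to extending $w|_{\partial Y}$ without zeros [MS, §12], and it agrees with the class of the same name in [LL2]. Indeed, the period bundle used there consists of pairs $(\Pi,l)$, where $\Pi\subset H^2(\mathcal X_b;\mathbf R)$ is a maximal positive subspace and $l$ is not orthogonal to $\Pi$. The subspaces $\Pi$ are the graphs of strict contractions, so they form a convex set. Projecting $l$ to $\Pi$ therefore identifies the period bundle, up to fibre homotopy, with $\mathcal H^+\setminus0$, and the period section with $w$.

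When $\dim B=b^+-1$, the class $Obs$ gives an integer $Obs[B]$. Consecutive chambers are those for which this integer is $\pm1$.

**Lemma 3.2.** *Suppose that $w$ is transverse to zero, with zero set $\Sigma$. Then the equation $F_A^+=i\mu_y$ cuts out transversally a closed oriented manifold $R\cong\mathcal T|_\Sigma$, and*

$$\int_R\theta=\pm\int_{\mathcal T}Obs\cdot\theta\qquad\text{for all }\theta\in H^*(\mathcal T).$$

*Proof.* The first assertion follows from the description of the reducible solutions above. Thus $R$ is the transverse zero set of the pull-back of $w$ to $\mathcal T\times[0,1]$. It is therefore Poincaré dual to the pull-back of the relative Euler class. ∎

## §4. The wall crossing formula

The first subsection proves the formula for an arbitrary base. The second evaluates it in the critical case, and the third for the Fulton–MacPherson families.

### §4.1. The coupling constant

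Consider the equations

$$D_A\phi=0,\qquad F_A^+=\rho\,q(\phi)+i\mu_y,\qquad\text{where }\ \|\phi\|_{L^2}=1,\ \ \rho\ge0.\tag{4.1}$$

Let $\mathcal B$ be the space of gauge classes of solutions $(y,A,\phi,\rho)$, and let $Z\subset\mathcal B$ be the part where $\rho=0$. The gauge group acts freely, since $\phi\ne0$.

For $\rho>0$, the substitution $\psi=\sqrt\rho\,\phi$ turns (4.1) into (2.1). For $\rho=0$ the connection is a reducible solution, so $0<t<1$. The parts of $\mathcal B$ over $t=0$ and $t=1$ are therefore $\mathcal M_0$ and $\mathcal M_1$, and they are disjoint from $Z$.

**Proposition 4.1.** *After an arbitrarily small change of $\mu$ over $0<t<1$, the following hold.*

(a) *The section $w$ is transverse to zero, and $Z$ is cut out transversally in $\mathbf P|_R$ by the equation $D_A\phi=0$.*

(b) *The space $\mathcal B$ is a compact oriented manifold with boundary $\pm(\mathcal M_1-\mathcal M_0)\pm Z$. Here $Z$ is oriented by the orientation of $R$ and the complex linearity of $D_A$.*

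*Consequently $WCN(\Theta)=\pm\int_Z\Theta$ for every $\Theta$.*

*Proof.* **Compactness.** Take a sequence in $\mathcal B$. The pairs $(A_n,\sqrt{\rho_n}\,\phi_n)$ solve (2.1). After gauge transformations and passage to a subsequence, $y_n$, $A_n$ and $\rho_n=\|\sqrt{\rho_n}\,\phi_n\|^2$ therefore converge. Since $D_{A_n}\phi_n=0$ and $\|\phi_n\|=1$, the elliptic estimate bounds $\phi_n$ in every Sobolev norm. A further subsequence converges to a solution of (4.1).

**Transversality.** At a harmonic spinor $\phi\ne0$, the linearized Dirac equation

$$(a,\phi')\longmapsto D_A\phi'+\tfrac12a\cdot\phi$$

is onto. To see this, note that its range is closed, and let $\eta$ be orthogonal to the range. Varying $\phi'$ shows that $\eta$ is harmonic. Varying $a$ shows that $\eta$ vanishes on the open set where $\phi\neq0$. Hence $\eta=0$ by unique continuation. Requiring $\phi'\perp\phi$ does not change the range, because $D_A\phi=0$.

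The gauge classes of triples $(y,A,\phi)$ with $D_A\phi=0$ and $\|\phi\|=1$ thus form a Hilbert manifold $\mathcal N$, which does not depend on $\mu$. On $\mathcal N\times[0,\infty)$ put

$$\Phi=F_A^+-\rho\,q(\phi)-i\mu_y .$$

The three sections $\Phi$, $\Phi|_{\rho=0}$ and $w$ are Fredholm and have compact zero sets. Over $t=0$ and $t=1$ the first is transverse by regularity, and the other two do not vanish. At any other zero, the cokernel of the linearization is spanned by variations of $\mu$ supported in $0<t<1$. By compactness, finitely many variations $\nu_j$ serve for all zeros at once.

Replace $\mu$ by $\mu+\sum v_j\nu_j$, and regard $v$ as a further variable. For small $v$ the new zeros lie near the old ones, again by compactness. The three zero sets are therefore finite dimensional manifolds. By Sard's theorem, almost every small $v$ is a regular value of their projections to the $v$-space. For such a $v$ all three sections are transverse.

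It follows that $\mathcal B$ is a manifold with boundary $\mathcal M_0\sqcup\mathcal M_1\sqcup Z$. Along $Z$ the two equations with $\rho=0$ are jointly transverse. The curvature equation does not involve $\phi$, and it cuts out $\mathbf P|_R$ transversally by Lemma 3.2. This gives (a).

**Orientation.** In Coulomb gauge the linearization of (4.1) is an operator

$$T_yY\oplus\mathbf R\,\partial_\rho\oplus\ker d^*\oplus\phi^\perp\longrightarrow i\Omega^+\oplus\Gamma(\mathcal S^-),$$

where $\phi^\perp$ is the complex orthogonal complement of $\phi$. It differs by a compact operator from $0\oplus0\oplus d^+\oplus D_A$. The operator $d^+$ on $\ker d^*$ has kernel $H^1$ and cokernel $H^+$, and $D_A$ is complex linear. The straight line homotopy therefore orients $\mathcal B$. Up to a fixed sign, each boundary face is oriented by the same rule with $\partial_t$ or $\partial_\rho$ omitted.

On $\mathcal M_0$ and $\mathcal M_1$ this is the rule of §2.2. Indeed, in the complex line $\mathbf C\psi$, the direction $\psi$ corresponds to $\partial_\rho$, and the direction $i\psi$ cancels the constant gauge transformations. On $Z$ the linearization is triangular, with the curvature equation as one diagonal block and $D_A$ as the other. The first block orients $R$ and the second is complex linear. This proves (b).

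Finally, $(y,A,\phi,\rho)\mapsto(b,A,\phi)$ maps all of $\mathcal B$ into $\mathcal C^*/\mathcal G$. On $\mathcal M_0$ and $\mathcal M_1$ this map is homotopic to the inclusion, by rescaling the spinor. Hence $\Theta$ evaluates to zero on $\partial\mathcal B$. ∎

What remains is a linear problem. We include the argument from [OT] for completeness.

**Lemma 4.2.** *Let $D:\mathcal E^+\to\mathcal E^-$ be a smooth family of complex Fredholm operators of index $d$ over a closed oriented manifold $R$. Suppose that $D\phi=0$ cuts out a submanifold $Z\subset P(\mathcal E^+)$ transversally. Then for $\theta\in H^*(R)$ and $k\ge0$,*

$$\int_Z\theta H^k=\int_R\theta\,s_{k-d+1}(\mathrm{IND}\,D).$$

*Proof.* Since $R$ is compact, there is a bundle map $f:\mathbf C^N\to\mathcal E^-$ such that $D+f$ is onto. The kernel $U\subset\mathcal E^+\oplus\mathbf C^N$ of $D+f$ is a vector bundle of rank $d+N$, and $\mathrm{IND}\,D=U-\mathbf C^N$.

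On $P(\mathcal E^+\oplus\mathbf C^N)$ consider the two equations

$$z=0,\qquad D\phi+fz=0.$$

Imposing them in this order shows that they cut out $Z$ transversally. Imposing them in the opposite order shows that $Z$ is the transverse zero set of the section $z$ of $\mathcal O(1)^{\oplus N}$ over $P(U)$. The two orientations agree, because both equations are complex linear along the fibres. Therefore

$$\int_Z\theta H^k=\int_{P(U)}\theta H^{k+N}=\int_R\theta\,s_{k-d+1}(U).$$

The last step is the standard fact that $H^{\operatorname{rank}U-1+j}$ pushes forward to $s_j(U)$ [F, §3.1]. ∎

**Theorem 4.3.** *Let $B$ have any dimension, and suppose that a Poincaré bundle is given. For $\Theta=\sum\theta_kH^k$,*

$$\pm WCN(\Theta)=\sum_k\int_{\mathcal T}Obs\cdot\theta_k\cdot s_{k-d+1}(\mathrm{IND}).\tag{4.2}$$

*Proof.* Apply Proposition 4.1, Lemma 4.2 and Lemma 3.2 in turn. The Dirac family over $R$ has the pull-back of $\mathrm{IND}$ as its index, since the metric and the coexact part of the connection can be deformed. ∎

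This is [LL2, Proposition 4.5], with the integration over the projective fibres carried out. A Poincaré bundle is used there as well, to form the index bundle. If only the line $\det H^1\otimes\det H^+$ is oriented, the same proof gives (4.2) with $Obs$ taken in twisted coefficients.

### §4.2. The critical case

We now compute the Segre classes over the torus of one fibre.

**Lemma 4.4.** *On $T$ the total Segre class is $s(\mathrm{IND})=\exp(-ch_1+ch_2)$, where*

$$ch_1=\int_M\frac\kappa2\cdot\frac{\Omega^2}{2!},\qquad ch_2=\int_M\frac{\Omega^4}{4!}.$$

*Proof.* By (2.2), $ch_i=\int_M\hat A(M)\,e^{\kappa/2}\,\Omega^{2i}/(2i)!$. As $\Omega$ has degree one along $M$, this gives the stated values, and $ch_i=0$ for $i>2$. Summing the series for $\log(1+\lambda)$ over the Chern roots gives

$$\log c(\mathrm{IND})=\sum_{i\ge1}(-1)^{i-1}(i-1)!\,ch_i=ch_1-ch_2.\qquad∎$$

(The factor $\frac12$ in front of $\kappa$ is omitted in [LL2, Lemma 4.7], but is used in the examples there.)

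**Theorem 4.5.** *Let $\dim B=b^+-1$, and let $\mathcal X\to B$ be any family, with or without a section or a Poincaré bundle. Let $\Theta$ be any class of degree $\dim\mathcal M$, and write its restriction over one fibre as $\sum\theta_kH^k$ with $\theta_k\in H^*(T)$. Then*

$$\pm WCN(\Theta)=Obs[B]\sum_k\int_T\theta_k\exp(-ch_1+ch_2).\tag{4.3}$$

*In particular, suppose that the chambers are consecutive and that $\Theta$ restricts to $\hat\zeta_1\cdots\hat\zeta_rH^k$. Then*

$$\pm WCN(\Theta)=\sum_{i+2j=(b_1-r)/2}\frac{(-1)^i}{i!\,j!}\,ch_1^i\,ch_2^j\,\hat\zeta_1\cdots\hat\zeta_r\,[T].\tag{4.4}$$

*Proof.* Now $\dim Y=\operatorname{rank}\mathcal H^+$. So $\Sigma$ is a finite set of points whose signs add up to $Obs[B]$, and $R$ is the corresponding union of tori $T_b$. Each of these tori carries a Poincaré bundle.

By Proposition 4.1 and Lemma 4.2, each point of $\Sigma$ contributes its sign times

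$$\sum_k\int_{T_b}\theta_k\,s_{k-d+1}.$$

This number is locally constant in $b$, and hence constant. Since $\dim\mathcal M=2d-2+b_1$, the class $s_{k-d+1}$ has degree $b_1-\deg\theta_k$. It may therefore be replaced by the total Segre class. Lemma 4.4 gives (4.3), and expanding the exponential gives (4.4). ∎

For $r=0$ this is (1.1), both for the pure invariant and for the section invariants [LL2, Theorem 4.10 and Proposition 4.11]. For general $r$ it is [LL2, Theorem 4.13].

**Example 4.6.** Let $M=T^4$ and $\kappa=2C$, and orient $M$ and $T$ by $x_1x_2x_3x_4$ and $y_1y_2y_3y_4$. Then

$$\Omega^2/2=-\sum_{i<j}x_ix_jy_iy_j,\qquad \Omega^4/24=x_1x_2x_3x_4\,y_1y_2y_3y_4 .$$

Hence $\int_Tch_1^2=C^2$ and $\int_Tch_2=1$. The pure invariant jumps by $\pm(C^2/2+1)$, as in [LL2, Corollary 4.12].

### §4.3. The Fulton–MacPherson families

These families are iterated blow-ups. By Theorem 4.3, we only need to know how a blow-up changes the index. We find this by a cobordism, in place of the Koszul resolutions of [LL2]. The description of the blow-up as a fibrewise connected sum, and the index computation on the projective bundle, are as in [Liu].

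**Lemma 4.7.** *Let $\mathcal X\to Q$ be a bundle of closed oriented four-manifolds over a compact base. Let $\sigma$ be a section whose normal bundle $V$ has a complex structure inducing its orientation. Let $\hat{\mathcal X}$ be the blow-up along $\sigma$, with exceptional class $E$. For $\kappa\in H^2(\mathcal X)$ and $m\ge0$, the classes (2.2) satisfy*

$$I\big(\hat{\mathcal X},\kappa-(2m+1)E\big)=I(\mathcal X,\kappa)-e^{(\sigma^*\kappa-c_1(V))/2}\,ch\,\mathrm{Sym}^{m-1}(V^*\oplus\mathbf C),$$

*where $\mathrm{Sym}^{-1}=0$. For $\kappa+(2m+1)E$ the same formula holds with $V$ replaced by its conjugate $\bar V$.*

*Proof.* Let $P=P(V\oplus\mathbf C)$, with hyperplane class $h$. The map

$$[v:z]\longmapsto([v],\ \bar z\,v/|v|^2)$$

identifies $P\setminus[0:1]$ with the blow-up of $V$ along its zero section. It reverses the orientation of the fibres and the coorientation of $P(V)$. So $\hat{\mathcal X}$ is the fibrewise connected sum of $\mathcal X$ and $-P$ along the sections $\sigma$ and $[0:1]$, and $h$ corresponds to $-E$.

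Attaching a fibrewise one-handle gives a bundle of cobordisms from $\mathcal X\sqcup(-P)$ to $\hat{\mathcal X}$. Its total space retracts onto the union of $\mathcal X$ and $P$ along the two sections. Since $h$ vanishes on $[0:1]$, the classes $\kappa$ and $\sigma^*\kappa+(2m+1)h$ extend together over the cobordism. Their extension restricts to $\kappa-(2m+1)E$ on $\hat{\mathcal X}$. Stokes' theorem along the fibres gives

$$I\big(\hat{\mathcal X},\kappa-(2m+1)E\big)=I(\mathcal X,\kappa)-I\big(P,\sigma^*\kappa+(2m+1)h\big).$$

Now $c_1(T(P/Q))=3h+c_1(V)$. The last term is therefore $e^{(\sigma^*\kappa-c_1(V))/2}$ times the Chern character of the Dolbeault index of $\mathcal O(m-1)$. That index is $\mathrm{Sym}^{m-1}(V^*\oplus\mathbf C)$, since $\mathcal O(m-1)$ has no higher cohomology on $\mathbf{CP}^2$.

Finally, conjugating $V$ leaves the oriented blow-up unchanged and reverses the sign of $E$. ∎

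Let $M$ be almost complex, with canonical class $K$. Let $Q=M[n]$ be the Fulton–MacPherson space [FM], with its projections $p_i:Q\to M$. Starting from $\mathcal X_0=Q\times M$, one obtains $\mathcal X_i$ from $\mathcal X_{i-1}$ by blowing up a section $\sigma_i$ lying over the graph of $p_i$. Write $V_i$ for the normal bundle of $\sigma_i$ and $E_i$ for the exceptional class. The family to be considered is the pull-back of $\mathcal X_n$ to $B=Q\times S^{b^+-1}$. When $b^+=1$ we take $B=Q$.

The bundle $\mathcal H^+$ is trivial. Consecutive winding chambers are given by maps from the factor $S^{b^+-1}$ to the unit sphere of $H^+$ whose degrees differ by one. For $b^+=1$ they are given by the two constant maps. In both cases $Obs$ is Poincaré dual to $Q\times\{\mathrm{pt}\}$, up to sign.

Blowing up does not change $H^1$, so $\mathcal T=B\times T$. We use the Poincaré bundle pulled back from $M\times T$, and we put $\mathcal P_i=(p_i\times1)^*\mathcal P$ on $Q\times T$.

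Let the determinant class be $\kappa_n$, where

$$\kappa_0=2C_0-K,\qquad\kappa_i=\kappa_{i-1}-\epsilon_i(2m_i+1)E_i,\qquad m_i\ge0,\quad\epsilon_i=\pm1 .$$

Put $V_i'=V_i$ if $\epsilon_i=1$, and $V_i'=\bar V_i$ if $\epsilon_i=-1$. Define bundles on $Q$ by

$$W_i=\lambda_i\otimes\bigoplus_{0\le j<m_i}\mathrm{Sym}^j(V_i')^*,\qquad 2c_1(\lambda_i)=\sigma_i^*\kappa_{i-1}-c_1(V_i'),$$

where $\lambda_i$ is a line bundle. When every $\epsilon_i=1$, we have $c_1(T(\mathcal X_{i-1}/Q))=-K-\sum_{s<i}E_s$. In that case we may take $c_1(\lambda_i)=\sigma_i^*(C_0-\sum_{s<i}m_sE_s)$.

**Theorem 4.8.** *Let $\eta\in H^*(M[n])$ and $\theta\in H^*(T)$, and suppose that $\eta\,\theta H^k$ has degree $\dim\mathcal M$. Between consecutive winding chambers,*

$$\pm WCN(\eta\,\theta H^k)=\int_{M[n]\times T}\eta\,\theta\;c\Big(\bigoplus_iW_i\otimes\mathcal P_i\Big)\exp(-ch_1+ch_2),\tag{4.5}$$

*where $ch_1$ and $ch_2$ are formed from $\kappa_0$ on $M$. In particular, if $b_1=0$, the pure invariant jumps by $\pm\int_{M[n]}c_{2n}(\bigoplus_iW_i)$.*

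*Proof.* Apply Lemma 4.7 $n$ times over the base $Q\times T$, starting from the class $\kappa_0+2\Omega$. Rationally this gives

$$\mathrm{IND}=\mathrm{IND}_0-\sum_iW_i\otimes\mathcal P_i,$$

where $\mathrm{IND}_0\in K(T)$ is the index for $\kappa_0$. Hence $s(\mathrm{IND})=c(\bigoplus W_i\otimes\mathcal P_i)\,s(\mathrm{IND}_0)$. Substitute this into (4.2) and use Lemma 4.4. ∎

**Remark 4.9.** For $b_1=0$ and all $\epsilon_i=1$, this is the formula derived in [LL2]. The statement of [LL2, Theorem 4.16] goes further in two ways, and neither holds in general.

First, it omits the bundles $\mathcal P_i$, so that the integral becomes a product. Take $M=T^4$, $n=1$, $m_1=2$, $\epsilon_1=1$ and $C_0^2=2g>0$. Then

$$c(W_1\otimes\mathcal P_1)=(1+C_0+\Omega)^3,$$

whose integral over $M$ is $6g+6\,ch_1$. By Example 4.6, the right side of (4.5) for the pure invariant is

$$\int_T(6g+6\,ch_1)\exp(-ch_1+ch_2)=6g(g+1)-12g=6g(g-1).$$

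The product formula gives $6g(g+1)$ instead. The corrected value agrees with Bryan and Leung's count of one-nodal curves of genus $g$ through $g$ points on an abelian surface [BL]. That count is the coefficient of $u^g$ in $g(u+6u^2+\cdots)^{g-1}$, which is $6g(g-1)$.

Second, it asserts that the answer does not depend on the signs $\epsilon_i$. Take $M=\mathbf{CP}^2$, $n=1$ and $m_1=2$, and let $C_0$ have degree $e\ge1$. By the Euler sequence, $W_1\cong\mathcal O(e-1)^{\oplus3}$ as a smooth bundle when $\epsilon_1=1$, and $W_1\cong\mathcal O(e+4)^{\oplus3}$ when $\epsilon_1=-1$. Up to sign, the two wall crossing numbers are $3(e-1)^2$ and $3(e+4)^2$.
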